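\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\fAp}{f_{A'}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\p}{\partial}
\newcommand{\rmH}{\mathrm{H}}
\DeclareMathOperator{\grad}{grad}

\begin{document}
\title[Mirror symmetry for cusp orbifolds: a short proof]{A short proof of mirror symmetry for cusp polynomial Landau--Ginzburg orbifolds}
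\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group of diagonal symmetries of a cusp polynomial $\fAp=x_1^{a_1'}+x_2^{a_2'}+x_3^{a_3'}-c^{-1}x_1x_2x_3$. Basalaev and Takahashi gave axioms for the Frobenius manifold of the pair $(\fAp,G)$ and proved that such a manifold is isomorphic to the one given by the Gromov--Witten theory of an orbifold projective line $\PP^1_{A,\Lambda}$.

We give a short proof that treats all pairs at once. We show that the genus zero potential of $\PP^1_{A,\Lambda}$ is determined, up to a change of flat coordinates, by its grading, its classical product and the fact that its degree one part is non-zero. No earlier reconstruction theorem is applied, and two of the seven axioms are not needed.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In one of its forms, mirror symmetry compares two Frobenius manifolds. The first lives on the unfolding space of a function and depends on a primitive form. The second, denoted by $M_X$, comes from the genus zero Gromov--Witten invariants of an orbifold $X$. For the \emph{cusp polynomial}
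\[
 \fAp=x_1^{a_1'}+x_2^{a_2'}+x_3^{a_3'}-c^{-1}x_1x_2x_3,\qquad A'=(a_1',a_2',a_3'),
\]
the primitive form at infinity gives a Frobenius manifold $M^\infty_{\fAp}$. By \cite{SaT,IST2,ShiT} it is isomorphic to $M_{\PP^1_{A'}}$, where $\PP^1_{A'}$ is the projective line with orbifold points of orders $a_1',a_2',a_3'$.

\subsection*{The equivariant theorem}
To a group $G$ of diagonal symmetries of $\fAp$, Ebeling and Takahashi \cite{ET} attached a new tuple $A$. Basalaev and Takahashi \cite{BT} defined the Frobenius manifold $M^\infty_{(\fAp,G)}$ by seven axioms and proved the following \cite[Theorem~14]{BT}.

\begin{theorem*}[Theorem~\ref{thm:main} in the text]
Every Frobenius manifold of the pair $(\fAp,G)$ is isomorphic to $M_{\PP^1_{A,\Lambda}}$.
\end{theorem*}

Their proof, the only one we know of, checks the six conditions of Shiraishi's uniqueness theorem \cite{Shi}. Two conditions cause most of the work: the degree zero potential must split into a sum over the orbifold points, and one coefficient of degree one must equal $1$. They are checked in three cases with non-negative Euler characteristic and three with negative Euler characteristic. For five further pairs the WDVV equations are solved explicitly, in three of them by quasimodular forms. Shiraishi's theorem, and the auxiliary results taken from \cite{IST1,Shi}, are themselves proved by long inductions on coefficients.

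\subsection*{In this paper}
We replace both the case analysis and Shiraishi's theorem by one statement. Write the potential as its classical terms plus $\sum_d\F_dq^d$.

\begin{theorem*}[Theorem~\ref{thm:unique} in the text]
Up to a change of flat coordinates, only one solution of the WDVV equations has the grading and the classical product of $\PP^1_{A,\Lambda}$ and satisfies $\F_1\neq0$.
\end{theorem*}

The idea is that $\F_0$ defines an associative product on the twisted sectors, with unit $-\grad\log\F_1$. Since $\F_1$ is a polynomial of known weight, this determines the quartic part of $\F_0$ up to an orthogonal transformation. A count of weights then gives the rest of $\F_0$. The only freedom in $\F_d$ is to add a multiple of $\F_1^d$, which has the wrong weight when $d\ge2$.

The splitting of $\F_0$ is thus a consequence, and no exact Gromov--Witten number is needed. From outside we use the general properties of orbifold Gromov--Witten theory, Shklyarov's product formula \cite{S20}, and the known results for the trivial group. All three are also used in \cite{BT}.

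Several ingredients come from earlier work. The Fourier transform in Proposition~\ref{prop:limit} and the covering in Lemma~\ref{lem:count} are from \cite{BT}. The WDVV equation with two point classes is the main tool of \cite{IST1,Shi}. Those papers also obtain the splitting of $\F_0$ under restrictions on the points of order two, and derive the constant of Lemma~\ref{lem:quartic}(b) from their six conditions. The reduction to generators in Lemma~\ref{lem:cocycle} follows Kontsevich and Manin \cite{KM}. The link between associativity and orthogonal diagonalization of tensors is studied in \cite{BDHR,Ko}. Orbifolds of $x_1x_2x_3$, which appear in Section~\ref{sec:HH}, are studied from the symplectic side in \cite{HJL}.

\subsection*{Organization of the paper}
Sections~\ref{sec:objects} and~\ref{sec:frob} collect notation and known facts. Section~\ref{sec:HH} computes the limit of the Hochschild cohomology at $c=0$. The axioms and the main theorem are stated in Section~\ref{sec:axioms}, and the proof is given in Section~\ref{sec:proof}. Section~\ref{sec:example} contains an example.

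\section{Cusp polynomial and orbifold projective line}\label{sec:objects}

\subsection{Cusp polynomial}
Put $\chi_{A'}=\sum_i1/a_i'-1$. We take the Jacobian algebra $\Jac(\fAp)$ over $\CC(c)$, globally if $\chi_{A'}>0$ and at the origin otherwise. Let $\overline{\Jac}(\fAp)$ be the image of $\CC[c,\bx]$ in it. This is a free $\CC[c]$-module with basis
\[
 1,\qquad x_i^j\quad(1\le j<a_i'),\qquad \omega=c^{-1}x_1x_2x_3
\]
(cf.\ \cite[Section~2]{IST2}, \cite[Section~2]{ShiT}). For $\{i,k,l\}=\{1,2,3\}$ we have
\begin{equation}\label{eq:jac}
 x_kx_l=c\,a_i'x_i^{a_i'-1},\qquad a_i'x_i^{a_i'}=\omega .
\end{equation}

\subsection{Orbifold projective line}
Let $A=(a_1,\dots,a_r)$ with $r\ge0$ and all $a_p\ge2$. Entries equal to $1$ are always discarded. Denote by $\PP^1_{A,\Lambda}$ the projective line with orbifold points of orders $a_p$ at a set $\Lambda$ of $r$ distinct points, and put
\[
 \chi_A=2-\sum_{p=1}^r\left(1-\frac1{a_p}\right).
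\]
Its Chen--Ruan cohomology ring $H_A$ has the basis $1$, $P$, $z_p^j$ $(1\le j<a_p)$, with
\[
 z_pz_{p'}=0\quad(p\ne p'),\qquad a_pz_p^{a_p}=P,\qquad z_pP=P^2=0 .
\]
It is graded by $\deg z_p=1/a_p$ and $\deg P=1$. The pairing $\eta(u,v)$ is the coefficient of $P$ in $uv$.

We call $z_p$ a \emph{generator} and $V_p=\langle z_p,\dots,z_p^{a_p-1}\rangle$ a \emph{block}. Set
\[
 V=\bigoplus_pV_p,\qquad U=\bigoplus_{a_p=2}V_p .
\]
The orthogonal group of $U$ acts on $H_A$ by automorphisms that preserve the grading and $\eta$. A point of $H_A$ is written as $t_1\cdot1+\bt+t_\mu P$ with $\bt=\sum t_{p,j}z_p^j\in V$. Both $t_{p,j}$ and $z_p^j$ are given the \emph{weight} $1-j/a_p$. In particular, a generator has weight at least $1/2$, with equality exactly when it lies in $U$.

\subsection{Symmetry group}
Let $G$ be a group of matrices $g=\mathrm{diag}(g_1,g_2,g_3)$ preserving $\fAp$. It is a finite subgroup of $\mathrm{SL}(3,\CC)$. Put
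\[
 K_i=\{g\in G\mid g_i=1\},\qquad n_i=|K_i|,\qquad m_i=|G|/n_i,\qquad b_i=a_i'/m_i .
\]
The tuple $A$ of the pair $(\fAp,G)$ consists of $n_i$ copies of $b_i$ for each $i$ with $b_i>1$.

Let $2j_G$ be the number of elements of $G$ that fix only the origin. The algebra entering the axioms is defined in \cite[Section~5.3]{BT} for $j_G=0$, so this condition is part of the setting. (For $j_G>0$ the Hochschild cohomology has $2j_G$ additional odd classes, for which the axioms provide no coordinates.) Thus $G=K_1\cup K_2\cup K_3$. The $K_i$ intersect pairwise trivially, and so
\begin{equation}\label{eq:order}
 |G|=n_1+n_2+n_3-2,\qquad \chi_A=|G|\,\chi_{A'} .
\end{equation}

\section{Frobenius manifolds and Gromov--Witten theory}\label{sec:frob}

\subsection{Potentials of type $A$}
\begin{definition}\label{def:type}
A \emph{potential of type $A$} is a formal series
\[
 \F=\frac12t_1^2t_\mu+\frac12t_1\eta(\bt,\bt)+\sum_{d\ge0}\F_d(\bt)\,q^d,\qquad q=e^{t_\mu},
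\]
with the following properties.
\begin{enumerate}
\item[(i)] $\F_d$ is a weighted homogeneous polynomial of weight $2-d\chi_A$.
\item[(ii)] The product defined by $\eta(u\circ v,w)=\p_u\p_v\p_w\F$ is associative.
\item[(iii)] At $\bt=q=0$ it is the product of $H_A$.
\end{enumerate}
\end{definition}

Such a series defines a formal Frobenius manifold of conformal dimension one, with unit $\p/\p t_1$ and Euler field
\[
 t_1\frac{\p}{\p t_1}+\sum_{p,j}\left(1-\frac j{a_p}\right)t_{p,j}\frac{\p}{\p t_{p,j}}+\chi_A\frac{\p}{\p t_\mu}.
\]
The genus zero Gromov--Witten potential $\F_{\PP^1_{A,\Lambda}}$ is of type $A$. This is the content of the fundamental class, divisor and dimension axioms and of the WDVV equations \cite{AGV,CR}.

\subsection{The trivial symmetry group}
\begin{theorem}[{\cite[Theorem~3.6]{SaT}, \cite[Corollary~4.5]{IST2}, \cite[Theorem~4.1]{ShiT}}]\label{thm:trivial}
In the flat coordinates $t_1,t_{i,j},t_\mu$ that are dual to $1,x_i^j,\omega$ in the limit $c=0$, the potential of $M^\infty_{\fAp}$ is $\F_{\PP^1_{A'}}$.
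\end{theorem}

The monomial $x_i^j$ is $G$-invariant exactly when $m_i$ divides $j$. The Frobenius submanifold $(M^\infty_{\fAp})^G$ is defined by $t_{i,j}=0$ for all $j\notin m_i\ZZ$.

\section{Hochschild cohomology in the limit $c=0$}\label{sec:HH}

\subsection{Shklyarov's formula}
Let $f$ be a $G$-invariant polynomial. For $g\in G$ let $I_g=\{i\mid g_i\ne1\}$, let $\bx^g$ be $\bx$ with the coordinates in $I_g$ set to zero, and let $f^g$ be the restriction of $f$ to the fixed space of $g$. The Hochschild cohomology of $(f,G)$ is the $G$-invariant part of the algebra
\[
 \A^*(f,G)=\bigoplus_{g\in G}\Jac(f^g)\,\xi_g,\qquad
 [\phi]\xi_g\cdot[\psi]\xi_h=[\phi\psi\,\sigma_{g,h}(f)]\xi_{gh},
\]
see \cite[Theorem~3.1]{S20}. Here $\xi_{\id}=1$, and $h\in G$ multiplies $\xi_g$ by $\prod_{i\in I_g}h_i^{-1}$.

We recall the polynomials $\sigma_{g,h}(f)$. Take the exterior algebra on $\epsilon_1,\epsilon_2,\epsilon_3$ with the odd derivations $\theta_i=\p/\p\epsilon_i$, and let $\epsilon_g$ be the product of the $\epsilon_i$, $i\in I_g$, in increasing order. Put
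\begin{align*}
 \nabla_i^{\bx,\bx'}f&=\frac{f(x_1',\dots,x_{i-1}',x_i,\dots)-f(x_1',\dots,x_i',x_{i+1},\dots)}{x_i-x_i'},\\
 \rmH_f(\bx,\bx',\bx'')&=\sum_{k\le l}\nabla_k^{\bx',\bx''}\nabla_l^{\bx,\bx'}f\;\theta_l\otimes\theta_k,\\
 \rmH_{f,g}(\bx)&=\sum_{k<l,\ k,l\in I_g}\frac1{1-g_k}\nabla_k^{\bx,\bx^g}\nabla_l^{\bx,g\bx}f\;\theta_k\theta_l,\\
 L&=\rmH_f(\bx,g\bx,\bx)+\rmH_{f,g}(\bx)\otimes1+1\otimes\rmH_{f,h}(g\bx).
\end{align*}
For our groups $\nu=(|I_g|+|I_h|-|I_{gh}|)/2$ is an integer. Then $\sigma_{g,h}(f)$ is the coefficient of $\epsilon_{gh}$ in $\frac1{\nu!}L^\nu(\epsilon_g\otimes\epsilon_h)$, after the two tensor factors have been multiplied.

\subsection{The limit algebra}
For $g\ne\id$ put $\alpha_g=1-g_l$, where $l=\max I_g$, and $e_g=-c\,\alpha_g\xi_g$. Following \cite{BT}, let $\overline{\A^*}(\fAp,G)$ be the $\overline{\Jac}(\fAp)$-submodule of $\A^*(\fAp,G)$ generated by $1$ and the $e_g$. Let $B$ be the $G$-invariant part of its reduction modulo $c$.

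For $g\in K_i$ put $e_{i,g}=e_g$ if $g\neq\id$, and $e_{i,\id}=x_i$. The group acts on $e_{i,g}$ as it does on $x_i$, and $f^g=x_i^{a_i'}$ for $g\ne\id$. So $B$ has the basis
\[
 1,\qquad\omega,\qquad y_{i,g,j}=x_i^{m_ij-1}e_{i,g}\quad(g\in K_i,\ 1\le j<b_i).
\]
We give these elements the degrees $0$, $1$ and $j/b_i$.

\begin{proposition}\label{prop:limit}
$\overline{\A^*}(\fAp,G)$ is closed under multiplication, and $B\cong H_A$ as graded algebras.
\end{proposition}
\begin{proof}
The polynomial $\sigma_{g,h}(f)$ is homogeneous of degree $\nu$ in $f$. Hence for $g,h\ne\id$
\[
 e_ge_h=\alpha_g\alpha_h\,\sigma_{g,h}(c\fAp)\;c^{|I_{gh}|/2}\xi_{gh}.
\]
Since $c\fAp\in\CC[c,\bx]$, this proves the first claim. Modulo $c$ we may replace $c\fAp$ by $W=-x_1x_2x_3$, for which
\[
 \rmH_W=-x_3\,\theta_2\otimes\theta_1-x_2'\,\theta_3\otimes\theta_1-x_1''\,\theta_3\otimes\theta_2 .
\]
If $g$ and $h$ lie in different groups $K_i$, then $\nu=1$ and $I_g\cap I_h=\{l\}$ with $l\notin I_{gh}$. Only a term $\theta_l\otimes\theta_l$ of $L$ could contribute, and there is none.

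Let $g,h\in K_i$, and let $k<l$ be the other two indices. The terms of $L$ containing $\theta_i$ act by zero, and the others are
\[
 x_i\left(-\theta_l\otimes\theta_k+\alpha_g^{-1}\,\theta_k\theta_l\otimes1+\alpha_h^{-1}\,1\otimes\theta_k\theta_l\right).
\]
Therefore $\sigma_{g,h}(W)=x_i(1-\alpha_g^{-1}-\alpha_h^{-1})=-x_i\alpha_{gh}/(\alpha_g\alpha_h)$ if $gh\ne\id$, and $\sigma_{g,h}(W)=x_i^2/(\alpha_g\alpha_h)$ if $gh=\id$. Together with \eqref{eq:jac} this gives, modulo $c$,
\[
 e_{i,g}e_{i,h}=x_ie_{i,gh},\qquad e_{i,g}e_{k,h}=0\quad(i\ne k).
\]

For $b_i>1$ and a character $\rho$ of $K_i$ put $z_{i,\rho}=n_i^{-1}\sum_g\rho(g)y_{i,g,1}$. By orthogonality of characters, distinct $z_{i,\rho}$ have product zero, and $z_{i,\rho}^j=n_i^{-1}\sum_g\rho(g)x_i^{m_ij-1}e_{i,g}$. The powers with $1\le j<b_i$, together with $1$ and $\omega$, thus form a basis of $B$. For $j=b_i$ only $g=\id$ contributes, so $b_iz_{i,\rho}^{b_i}=\omega/|G|$. Higher powers vanish by \eqref{eq:jac}. These are the relations of $H_A$, with $P=\omega/|G|$.
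\end{proof}

\section{Frobenius manifold of the pair $(\fAp,G)$}\label{sec:axioms}

\subsection{Axioms}
A Frobenius manifold $M^\infty_{(\fAp,G)}$ with potential $\F_G$ is called a \emph{Frobenius manifold of the pair} $(\fAp,G)$ if it satisfies the axioms of \cite[Section~6.1]{BT}. We need the following five.

\begin{description}
\item[(coordinates)] There are flat coordinates $v_1$, $v_\mu$ and $\bv=(v_{i,g,j})$, where $g\in K_i$ and $1\le j<b_i$. The unit is $\p/\p v_1$.
\item[(quasihomogeneity)] The conformal dimension is one, and
\[
 E=v_1\frac{\p}{\p v_1}+\sum_{i,g,j}\left(1-\frac j{b_i}\right)v_{i,g,j}\frac{\p}{\p v_{i,g,j}}+\chi_{A'}\frac{\p}{\p v_\mu}.
\]
\item[(expansion)] $\F_G-\frac12v_1^2v_\mu$ is a power series in $v_1$, $\bv$ and $e^{|G|v_\mu}$.
\item[(extended $\Jac$)] Along $v_1=\bv=0$ the tangent algebras form the family $\overline{\A^*}(\fAp,G)^G$. We use only the limit $e^{v_\mu}=c=0$. There the tangent algebra, graded by $E$, is isomorphic to $B$.
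\item[(invariant sector)] The locus where $v_{i,g,j}=0$ for all $g\ne\id$ is a Frobenius submanifold isomorphic to $(M^\infty_{\fAp})^G$.
\end{description}
Here the vector dual to a coordinate of weight $w$ has degree $1-w$. The other two axioms, $G$-grading and $\Aut$-invariance, impose symmetries on $\F_G$. We do not use them.

\begin{remark}
The axioms are given in the form in which they are applied in \cite[Sections~7 and~8]{BT}, and this corrects a few misprints in the printed list. The untwisted coordinates are counted by the invariant monomials and all occur in $E$. The tangent algebra is the $G$-invariant part of $\overline{\A^*}(\fAp,G)$. The coefficient $\chi_A$ printed in $E$ belongs to the variable $|G|v_\mu$. On the grading in the fourth axiom see Remark~\ref{rem:graded}.
\end{remark}

\subsection{Main theorem}
As in \cite[Section~7.1]{BT}, the metric and the potential of $M^\infty_{(\fAp,G)}$ are multiplied by $|G|$ for the comparison with Gromov--Witten theory. Potentials are taken modulo polynomials of degree two.

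\begin{theorem}\label{thm:main}
If $M^\infty_{(\fAp,G)}$ satisfies the five axioms above, then for every $\Lambda$
\[
 M^\infty_{(\fAp,G)}\cong M_{\PP^1_{A,\Lambda}} .
\]
More precisely, $|G|\F_G=\F_{\PP^1_{A,\Lambda}}$ under a change of coordinates in which $t_1=v_1$, $t_\mu=|G|v_\mu+\mathrm{const}$, and $\bv\mapsto\bt$ is linear and preserves weights.
\end{theorem}

\begin{corollary}
Up to isomorphism, the pair $(\fAp,G)$ has at most one Frobenius manifold.
\end{corollary}

\section{Proof of the main theorem}\label{sec:proof}

We first deduce Theorem~\ref{thm:main} from the following statement, which holds for every tuple $A$. Its proof occupies Sections~\ref{sec:wdvv}--\ref{sec:end} and uses only Definition~\ref{def:type}.

\begin{theorem}\label{thm:unique}
Any two potentials of type $A$ with $\F_1\ne0$ differ by an orthogonal transformation of $U$ and a translation of $t_\mu$.
\end{theorem}

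\subsection{Reduction to Theorem~\ref{thm:unique}}

\begin{lemma}\label{lem:count}
The following monomials have non-zero coefficients:
\begin{enumerate}
\item[(a)] $t_{1,1}\cdots t_{r,1}\,q$ in $\F_{\PP^1_{A,\Lambda}}$;
\item[(b)] $q^{|G|}\prod_{i:\,b_i>1}t_{i,m_i}^{n_i}$ in $\F_{\PP^1_{A'}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each coefficient is a positive multiple of the virtual degree of a moduli stack of genus zero twisted stable maps with $r$ markings. The virtual dimension is $r-2+\chi_A-\sum_p1/a_p=0$ in both cases, by \eqref{eq:order}. A stack of the expected dimension has its fundamental class as virtual class \cite{BF}. So it suffices to show that each stack has finitely many points and at least one.

(a) The identity map, marked at the orbifold points, is one point. Consider any genus zero twisted stable map $C\to\PP^1_{A,\Lambda}$ of degree one with $r$ markings. One component $C_0$ maps with degree one, and the others form contracted trees attached to $C_0$. The point of $C_0$ over the $p$-th orbifold point has non-trivial isotropy, since otherwise the local degree would be divisible by $a_p$. So each of these $r$ points is a marking or a node. By stability every contracted tree carries at least two markings. Hence there are no such trees, and the map, being representable, is an isomorphism marked at the orbifold points. Only the order of the markings can vary.

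(b) The orbifold fundamental group of $\PP^1_{A'}$ has generators $\gamma_1,\gamma_2,\gamma_3$ and relations $\gamma_i^{a_i'}=\gamma_1\gamma_2\gamma_3=1$. Send $\gamma_i$ to the character $g\mapsto g_i$ of $G$, which has order $m_i$. These characters generate the character group, so we obtain a connected \'etale Galois covering $\pi\colon X\to\PP^1_{A'}$ of degree $|G|$. Over the $i$-th special point it has $n_i$ points of order $b_i$. By Riemann--Hurwitz and \eqref{eq:order}, the coarse curve of $X$ has Euler characteristic $n_1+n_2+n_3-|G|=2$. Thus $X=\PP^1_{A,\Lambda}$ for some $\Lambda$. The map $\pi$, marked at the orbifold points of $X$, is a point of our stack.

Let $C\to\PP^1_{A'}$ be any point of the stack, and pull $\pi$ back to $C$. The monodromy around a marking is the image of some $\gamma_i^{m_i}$, so it is trivial. The dual graph of $C$ is a tree, and on each component the monodromies around the special points have product one. Starting from the leaves, we find that the monodromy around every node is trivial too. So the pulled back covering is trivial, and the map lifts to $X$. The lift has degree one and $r$ markings, and (a) leaves finitely many possibilities.
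\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta_G$ be the metric of $M^\infty_{(\fAp,G)}$. It pairs only vectors whose degrees add up to one. The first three axioms and \eqref{eq:order} therefore give
\[
 \F_G=\frac12v_1^2v_\mu+\frac12v_1\eta_G(\bv,\bv)+\sum_{d\ge0}\F_{G,d}(\bv)\,e^{d|G|v_\mu},
\]
where $\F_{G,d}$ has weight $2-d\chi_A$. It is a polynomial because all weights of $\bv$ are positive.

By the extended $\Jac$ axiom and Proposition~\ref{prop:limit}, there is a graded isomorphism from $H_A$ to the limit tangent algebra. After composing it with an automorphism $u\mapsto e^{s\deg u}u$, we may assume that it sends $P$ to $|G|^{-1}\p/\p v_\mu$. It then carries $\eta$ to $|G|\eta_G$, since both pairings are determined by pairing with the unit. In the resulting linear coordinates $t_1=v_1$ and $t_\mu=|G|v_\mu$, and $|G|\F_G$ is a potential of type $A$.

The isomorphism of the invariant sector axiom is affine in flat coordinates and preserves degrees, the unit and the metric. So it matches $v_\mu$ with the coordinate $t_\mu$ of $M^\infty_{\fAp}$ up to a constant, and does not mix it with the other coordinates. The monomial of Lemma~\ref{lem:count}(b) survives on $(M^\infty_{\fAp})^G$, so Theorem~\ref{thm:trivial} gives $\F_{G,1}\ne0$. By Lemma~\ref{lem:count}(a), Theorem~\ref{thm:unique} now applies to $|G|\F_G$ and $\F_{\PP^1_{A,\Lambda}}$.
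\end{proof}

\subsection{Two WDVV equations}\label{sec:wdvv}
Let $\F$ be a potential of type $A$. Gradients are taken on $V$ with respect to $\eta$, and \emph{order} means ordinary degree in $\bt$. For $u,v\in V$ put
\[
 u*v=\grad\p_u\p_v\F_0=u\cdot v+Q_{uv}\bt+(\text{terms of order}\ge2).
\]
Here $u\cdot v$ is the $V$-component of the product in $H_A$, so that $z_p^j\cdot z_p^k=0$ for $j+k\ge a_p$. The self-adjoint operators $Q_{uv}$ are given by $\eta(Q_{uv}w,w')=Q(u,v,w,w')$, where $Q$ is the fourth derivative of $\F_0$ at the origin.

At $q=0$, associativity of $\circ$ gives
\begin{equation}\label{eq:W0}
 \eta(u*v,w*w')=\eta(u*w,v*w').
\end{equation}
Next put $\Phi=\sum_d\F_dq^d$ and $D=q\,\p/\p q$. The equation $\eta(u\circ v,P\circ P)=\eta(u\circ P,v\circ P)$ reads
\[
 \eta(u,v)D^3\Phi+\eta(\grad\p_u\p_v\Phi,\grad D^2\Phi)=\eta(\grad\p_uD\Phi,\grad\p_vD\Phi).
\]
For $d\ge1$, take the coefficient of $q^d$ and divide by $d^2$. This gives
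\begin{equation}\label{eq:Wd}
 d\,\F_d\,u+u*\grad\F_d=R_d(u),
\end{equation}
where $R_d$ depends only on $\F_1,\dots,\F_{d-1}$ and $R_1=0$. In particular
\begin{equation}\label{eq:unit}
 u*\grad\F_1=-\F_1u,\qquad\text{that is,}\qquad \p_{u*v}\F_1=-\eta(u,v)\F_1 .
\end{equation}

\subsection{The linearized equation}
Call a symmetric $n$-linear form $\delta$ on $V$, $n\ge4$, a \emph{cocycle} if it vanishes on tuples of basis vectors of total weight other than $2$ and satisfies
\begin{multline}\label{eq:lin}
 \delta(u\cdot v,w,w',\dots)+\delta(u,v,w\cdot w',\dots)\\
 =\delta(u\cdot w,v,w',\dots)+\delta(u,w,v\cdot w',\dots).
\end{multline}
The dots stand for the same $n-3$ vectors in all terms. The order one part of \eqref{eq:W0} says that $Q$ is a cocycle.

\begin{lemma}\label{lem:cocycle}
Let a cocycle $\delta$ be non-zero on a tuple $T$ of basis vectors. Then $n=4$, and the following holds.
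\begin{enumerate}
\item[(a)] If $T$ meets more than one block, then $T$ lies in $U$.
\item[(b)] If $T$ lies in $V_p$, then $\delta(z_p,z_p,z_p^{a_p-1},z_p^{a_p-1})\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $j\ge2$, and let $w,w'$ be basis vectors outside $V_p$. Taking $u=z_p^{j-1}$ and $v=z_p$ in \eqref{eq:lin} gives
\begin{align}
 \delta(z_p^j,z_p^k,w,\dots)&=\delta(z_p,z_p^{j-1}\cdot z_p^k,w,\dots),\label{eq:move}\\
 \delta(z_p^j,w,w',\dots)&=0\qquad\text{if } w\cdot w'=0.\label{eq:kill}
\end{align}
The move \eqref{eq:move} preserves the number of entries in each block. So we may assume that each block contains at most one entry of $T$ that is not a generator. We claim that then all entries are generators. This proves (a), since $n\ge4$ generators have total weight $2$ only if $n=4$ and they lie in $U$.

If $T$ meets three or more blocks, the claim follows from \eqref{eq:kill}.

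Suppose that $T$ meets two blocks, each at least twice. The entries in such a block $V_p$ have weight at least $(1-1/a_p)+1/a_p=1$. So equality holds in both blocks, and the entries are $z_p,z_p^{a_p-1}$. As $z_p\cdot z_p^{a_p-1}=0$, the claim again follows from \eqref{eq:kill}.

In the remaining case $T=(z_p,\dots,z_p,z_p^k,w)$ with $w\notin V_p$. The weight of the entries in $V_p$ is a multiple of $1/a_p$, less than $2$, and at least $2(1-1/a_p)+1/a_p=2-1/a_p$. Hence $k=a_p-1$, and $w$ has weight $1/a_p$. By \eqref{eq:kill}, applied to the block of $w$, the vector $w$ is a generator. Thus $a_p=2$ and $k=1$.

(b) Write $z=z_p$ and $a=a_p$. Among the tuples $(z^{j_1},\dots,z^{j_n})$ on which $\delta$ is non-zero, choose one with $j_1+j_2$ maximal. If $j_3\ge2$, apply \eqref{eq:lin} to $(u,v,w,w')=(z,z^{j_3-1},z^{j_1},z^{j_2})$. The first term is the chosen value. Each of the other three has a zero entry or two exponents with sum greater than $j_1+j_2$, so it vanishes. This is a contradiction, and therefore $j_3=\dots=j_n=1$. The total weight is then at least $(n-2)(1-1/a)+2/a\ge2$. Equality forces $n=4$ and $j_1=j_2=a-1$.
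\end{proof}

\subsection{The quartic term}
\begin{lemma}\label{lem:quartic}
Suppose that $\F_1\ne0$. After an orthogonal transformation of $U$,
\begin{enumerate}
\item[(a)] $Q$ vanishes on all tuples of basis vectors that meet more than one block;
\item[(b)] $Q(z_p,z_p,z_p^{a_p-1},z_p^{a_p-1})=-1/a_p^2$ for every $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\phi\neq0$ be the part of $\F_1$ of lowest order, say $k$. The terms of order $k-1$ in \eqref{eq:unit} give $\p_{u\cdot v}\phi=0$, so $\phi$ depends only on $t_{1,1},\dots,t_{r,1}$. The terms of order $k$ give
\begin{equation}\label{eq:eigen}
 \p_{Q_{uv}\bt}\,\phi=-\eta(u,v)\,\phi\qquad\text{whenever } u\cdot v=0 .
\end{equation}
Thus $\phi$ is an eigenfunction of the linear vector field $Q_{uv}\bt$.

(a) By Lemma~\ref{lem:cocycle}(a), it suffices to diagonalize $Q$ on $U$. In this part all vectors lie in $U$, so that all products $u\cdot v$ vanish. By the same lemma, $Q_{uv}$ preserves $U$ and kills the other blocks.

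The order two part of \eqref{eq:W0} says that $Q_{\bt u}Q_{\bt v}$ is self-adjoint, that is, $[Q_{\bt u},Q_{\bt v}]=0$. By polarization, $[Q_{wu},Q_{w'v}]$ is skew-symmetric in $w,w'$. It is also symmetric in $w,u$. These two transpositions are conjugate, so the commutator is zero. Hence the $Q_{uv}$ generate a commutative algebra of self-adjoint operators on $U$.

Let $N$ be a nilpotent element of this algebra. By the symmetry of $Q$,
\[
 Q_{Nu,v}\,w=Q_{vw}Nu=NQ_{vw}u=NQ_{uv}w ,
\]
so $Q_{Nu,v}=NQ_{uv}$ is nilpotent. A nilpotent linear vector field acts nilpotently on polynomials of order $k$. Therefore \eqref{eq:eigen} gives $\eta(Nu,v)=0$ for all $u,v$, and $N=0$.

It follows that the $Q_{uv}$ are simultaneously diagonalizable. Their joint eigenspaces are mutually orthogonal, so $U$ has an orthogonal basis of joint eigenvectors $z_p$ with $\eta(z_p,z_p)=1/2$. In this basis $Q(u,v,z_p,z_{p'})=0$ for $p\ne p'$, as required.

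(b) Work in coordinates in which (a) holds. Take $u=z_p$ and $v=z_p^{a_p-1}$, and put $\kappa_p=Q(u,u,v,v)$. By (a) and the weight condition, the component of $Q_{uv}\bt$ along $z_p$ is $a_p\kappa_pt_{p,1}$, and its components along the other generators vanish. So \eqref{eq:eigen} becomes
\[
 a_p^2\kappa_p\,t_{p,1}\frac{\p\phi}{\p t_{p,1}}=-\phi .
\]
If $\prod_pt_{p,1}^{k_p}$ is a monomial of $\phi$, then $a_p^2\kappa_pk_p=-1$, and hence $k_p\ge1$ for all $p$. But $\prod_pt_{p,1}$ already has the full weight $2-\chi_A$ of $\F_1$. Thus $k_p=1$ and $\kappa_p=-1/a_p^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}}\label{sec:end}
Let $\F$ and $\F'$ be the two potentials, both normalized as in Lemma~\ref{lem:quartic}. The polynomials $\F_0$ and $\F_0'$ have the same cubic part, and no terms of lower order because all weights are less than one. Suppose that they first differ in order $n\ge4$, and let $\delta$ be the $n$-th derivative of $\F_0-\F_0'$ at the origin. Subtracting the two equations \eqref{eq:W0} in order $n-3$ shows that $\delta$ is a cocycle. By Lemma~\ref{lem:cocycle}, $n=4$ and $\delta$ is non-zero on one of the tuples listed in Lemma~\ref{lem:quartic}. On these tuples $Q$ and $Q'$ agree, a contradiction. So $\F_0=\F_0'$, and both potentials have the same product $*$.

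Now let $\psi$ be a polynomial with $d\,\psi\,u+u*\grad\psi=0$ for all $u$. Substituting $u=\grad\F_1$ and using \eqref{eq:unit}, we get
\[
 d\,\psi\,\grad\F_1=\F_1\grad\psi .
\]
Hence $\psi$ is a constant multiple of $\F_1^d$.

For $d=1$ this applies to $\psi=\F_1'$, so a translation of $t_\mu$ makes $\F_1'=\F_1$. Let $d\ge2$, and assume that $\F_k'=\F_k$ for $k<d$. By \eqref{eq:Wd} it applies to $\psi=\F_d'-\F_d$. But $\psi$ has weight $2-d\chi_A$, while $\F_1^d$ has weight $2d-d\chi_A$. So $\psi=0$. This proves Theorem~\ref{thm:unique}, and with it Theorem~\ref{thm:main}.\qed

\begin{remark}
If $\F_0$ is already a sum over the blocks and $t_{1,1}\cdots t_{r,1}q$ has coefficient $1$, no change of coordinates is needed. So the argument also reproves the uniqueness statements of \cite[Theorem~3.1]{IST1} and \cite[Theorem~3.1]{Shi}.
\end{remark}

\begin{remark}\label{rem:graded}
As in \cite{BT}, we took the isomorphism of the extended $\Jac$ axiom to respect degrees. An arbitrary isomorphism of algebras would suffice. We may assume $r\ge1$. Let $D_0$ be the grading derivation of $H_A$, and let $D_1$ be the one transported from the tangent algebra. They have the same spectrum, and both fix the socle $\CC P$. Let $\mathfrak m$ be the maximal ideal, and put $\mathfrak u=U+\mathfrak m^2=\mathrm{Ann}(\mathfrak m^2)+\mathfrak m^2$.

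Applying $D_1$ to $z_pz_{p'}=0$ gives $z_{p'}D_1z_p\in\CC P$, so $D_1z_p\equiv\lambda_pz_p$ modulo $\mathfrak u$. For $a_p\ge3$ the equation $D_1P=P$ gives $\lambda_p=1/a_p$. Hence $D_0$ and $D_1$ agree on $\mathfrak m/\mathfrak u$ and have the same spectrum on $\mathfrak m^2$. So both equal $1/2$ on $\mathfrak u/\mathfrak m^2$. The tori of the two gradings thus agree modulo the unipotent group of automorphisms that act trivially on these two quotients. Maximal tori of a connected solvable group are conjugate, so an automorphism of $H_A$ carries $D_1$ to $D_0$.
\end{remark}

\section{Example}\label{sec:example}
Let $A'=(4,4,2)$, and let $G$ consist of the four diagonal matrices with entries $\pm1$ and determinant one. Then $A=(2,2,2,2)$ and $U=V$. Write $K_1=\{\id,g\}$ and $K_2=\{\id,h\}$. Proposition~\ref{prop:limit} leads to the coordinates
\[
 \tau_1,\tau_2=v_{1,\id,1}\pm v_{1,g,1},\qquad \tau_3,\tau_4=v_{2,\id,1}\pm v_{2,h,1}
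\]
on $U$. The normal form of Lemma~\ref{lem:quartic} is $\F_0=-\frac1{96}\sum_p\tau_p^4$. Exchanging $v_{1,g,1}$ and $v_{2,h,1}$ preserves the five axioms, and turns it into
\[
 -\frac1{384}\sum_p\tau_p^4-\frac1{64}\sum_{p<p'}\tau_p^2\tau_{p'}^2+\frac1{16}\tau_1\tau_2\tau_3\tau_4 .
\]
These are the degree zero parts of the two solutions found with theta constants in \cite[Section~8.2.1]{BT}. In particular, the orthogonal transformation in Theorem~\ref{thm:unique} cannot be omitted.

It is stated without proof in \cite[Remark~25]{BT} that this pair acquires non-isomorphic solutions when $\Aut$-invariance is dropped. By Theorem~\ref{thm:main}, this cannot happen for solutions that satisfy the other axioms. Such a solution may fail to be symmetric in the $\tau_p$, but it becomes symmetric after an orthogonal transformation.

\end{document}
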